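\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\La}{\Lambda}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\title[Steklov isospectral compactness]{Steklov Spectral Geometry in Arbitrary Topology: The exact range of isospectral compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine the compact surfaces on which every Steklov isospectral family of flat metrics is compact in the $C^\infty$ topology. They are the spheres with holes, the M\"obius band and the one-holed torus. With no assumption on the genus, we show that an isospectral family of orientable flat surfaces is compact if and only if its areas are bounded. We also prove that flat cylinders and sufficiently long conical frusta are determined by their spectra among orientable flat surfaces of all genera.
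\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a compact connected Riemannian surface with nonempty smooth boundary $\Gamma$. Its Dirichlet-to-Neumann (DtN) operator $\La$ sends a function on $\Gamma$ to the outward normal derivative of its harmonic extension. The eigenvalues
\[
0=\sigma_0<\sigma_1\le\sigma_2\le\cdots
\]
of $\La$ form the Steklov spectrum. They depend only on the conformal class of $\Omega$ and the length element of $\Gamma$. Exactly one flat metric realizes these two data, so inverse problems are naturally posed for flat surfaces.

The spectrum does not determine a flat surface, as Hu, Shi and Tang \cite{HST} have shown. One therefore asks whether isospectral surfaces can degenerate. As in \cite{JW1}, a family is called \emph{compact} if every sequence in it has a subsequence whose metrics, pulled back to a fixed surface by diffeomorphisms, converge in $C^\infty$ to a smooth metric.

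For simply connected domains, compactness was proved by Edward \cite{Ed} in a Sobolev topology and by Jollivet and Sharafutdinov \cite{JS2} in $C^\infty$. Jin and Wang proved it for flat annular surfaces \cite[Theorem 1.5]{JW1}. In \cite{JW2} they treated all planar domains, answering \cite[Open Question 8.5]{CGGS}. They also treated flat surfaces of genus zero whose hyperbolic representatives have bounded boundary length. These arguments control the conformal class through the determinant of $\La$, which Wentworth \cite{We} showed is not proper on moduli space in positive genus. For the Dirichlet Laplacian, on the other hand, isospectral orientable flat surfaces are compact in every genus \cite{Ki}.

Our main result settles the Steklov problem for every topological type.

\begin{theorem}\label{main}
Let $\Omega$ be a compact connected surface with nonempty boundary. Every Steklov isospectral family of flat metrics on $\Omega$ is compact if and only if $\Omega$ is a sphere with holes, a M\"obius band, or a torus with one hole.
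\end{theorem}

In genus zero this removes the additional hypotheses of \cite{JW2}. The M\"obius band was left open in \cite[Remark 3.6]{JW1}. The next two results describe what remains true in every genus. The first identifies the area as the only obstruction.

\begin{theorem}\label{area}
A Steklov isospectral family of orientable flat surfaces, of unrestricted topology, is compact if and only if the areas of its members are bounded.
\end{theorem}

For example, isospectral domains in a given flat torus form a compact family.

\begin{theorem}\label{least}
Among the orientable flat surfaces with a given Steklov spectrum, those of least genus form a compact family.
\end{theorem}

The other main result of \cite{JW1} says that the lateral surface of a conical frustum is determined by its spectrum among flat annular surfaces. For two classes of frusta we remove the assumption on the genus. We say that a frustum has modulus $l$ if it is conformal to $(\mathbb R/2\pi\mathbb Z)\times[0,l]$.

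\begin{theorem}\label{frustum}
Let $A$ be a frustum with boundary lengths $r_1,r_2$ and modulus $l$. Suppose that
\begin{enumerate}
\item[(i)] $r_1=r_2$, or
\item[(ii)] $\sigma_1(A)$ has a rotationally invariant eigenfunction, which is the case whenever $l\ge (r_1+r_2)^2/(r_1r_2)$.
\end{enumerate}
Then every orientable flat surface isospectral to $A$ is isometric to $A$.
\end{theorem}

We have not been able to decide whether the remaining frusta, which include the planar annuli, can be isospectral to a surface of positive genus.

The proofs of Theorems \ref{area} and \ref{least} do not begin by controlling the conformal class. We first show that the negative zeta values bound the smoothing part of $\La$ in the arc-length parameter, uniformly in the genus. We then identify the limit of a sequence of DtN operators by means of the Deligne--Mumford compactification, and find that compactness can fail only through a loss of genus. The noncompact families are obtained by cutting small holes in a degenerating closed surface. A fixed point theorem adjusts the shapes of the holes so that all eigenvalues take prescribed values.

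Section \ref{inv} contains the spectral estimates and the proof of Theorem \ref{frustum}. Limits of DtN operators are studied in Section \ref{limits}. The compactness statements are proved in Section \ref{compact}, and the noncompact families are constructed in Section \ref{noncompact}.

\section{Spectral invariants of the DtN operator in arbitrary genus}\label{inv}

\subsection{Notation}
Identify $\Gamma$ by arc length with the union of the circles $\Gamma_i=\mathbb R/r_i\mathbb Z$, $1\le i\le b$, and put
\[
a_i=2\pi/r_i,\qquad D=-\sqrt{-1}\,\partial_s,\qquad P=|D|,\qquad R=\La-P .
\]
For $\alpha=(i,m)$ with $m\in\mathbb Z$, let $e_\alpha=r_i^{-1/2}e^{\sqrt{-1}a_ims}$ on $\Gamma_i$, extended by zero. Then $Pe_\alpha=d_\alpha e_\alpha$ with $d_\alpha=a_i|m|$. Matrix entries refer to this basis, and $\lambda_0\le\lambda_1\le\cdots$ are the numbers $d_\alpha$ in increasing order. Inverses of self-adjoint operators are taken to be zero on the kernel.

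We use the following known facts. The operator $R$ is smoothing, $\sigma_j=\lambda_j+O(j^{-\infty})$, and the spectrum determines $b$ and the lengths $r_i$ \cite{GPPS}. Moreover, for integers $n\ge1$,
\begin{equation}\label{zeta}
\Tr(\La^n-P^n)=\zeta_\La(-n)-\zeta_P(-n)
\end{equation}
is a spectral invariant \cite[Proposition 2.2]{JW1}. Isospectral surfaces will be regarded as having the same boundary $\Gamma$.

In the rest of this section $\Omega$ is oriented of genus $\gamma$, and $\Gamma$ has the boundary orientation.

\subsection{A uniform smoothing estimate}
Let $\mathcal H$ be the space of closed and coclosed real one-forms on $\Omega$ whose pullback to $\Gamma$ vanishes. By Hodge theory, $\dim\mathcal H=2\gamma+b-1$. Let $\{\omega_j\}$ be an orthonormal basis of $\mathcal H$, and let $\nu_j$ be the normal component of $\omega_j$ along $\Gamma$. The next lemma is a form of the relation between $\La$ and the topology found in \cite{Be,BS}.

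\begin{lemma}\label{hodge}
The operator $B:=\La-D\La^{-1}D$ has integral kernel $\sum_j\nu_j(x)\nu_j(y)$ and rank $2\gamma+b-1$. Moreover $\La\pm D\ge0$.
\end{lemma}

\begin{proof}
For real $f$, let $u$ and $v$ be the harmonic extensions of $f$ and $\La^{-1}f'$. Both $du$ and $*dv$ pull back to $f'ds$, so $du-*dv\in\mathcal H$. By Stokes' theorem, $*dv\perp\mathcal H$ and $(du,\omega_j)=(f,\nu_j)$. Therefore
\[
(\La f,f)=(\La^{-1}f',f')+\sum_j(f,\nu_j)^2,
\]
which identifies $B$. The $\nu_j$ are linearly independent by unique continuation. Since $B\ge0$, for complex $f$ we get
\[
|(Df,f)|^2\le(\La^{-1}Df,Df)(\La f,f)\le(\La f,f)^2. \qedhere
\]
\end{proof}

Jensen's inequality is used in \cite{JS1,JW1,JW2} to prove positivity of traces such as \eqref{zeta}. Keeping the individual terms gives a bound on the whole operator $R$.

\begin{proposition}\label{smoothing}
For every $N$ there is a constant $C_N$, depending only on $N$ and the Steklov spectrum, such that
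\[
|R_{\alpha\alpha'}|\le C_N(1+d_\alpha+d_{\alpha'})^{-N}.
\]
Thus the kernels of $R$, over all orientable surfaces with a given spectrum, form a precompact subset of $C^\infty(\Gamma\times\Gamma)$.
\end{proposition}

\begin{proof}
For a suitable sign, $Re_\alpha=(\La\mp D)e_\alpha$. The operator $\La\mp D$ is nonnegative, so $R_{\alpha\alpha}\ge0$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
|R_{\alpha\alpha'}|^2\le R_{\alpha\alpha}\,(2d_{\alpha'}+R_{\alpha'\alpha'}).
\end{equation}
By Jensen's inequality, $(\La^ne_\alpha,e_\alpha)\ge(d_\alpha+R_{\alpha\alpha})^n$. Hence
\[
n\sum_\alpha d_\alpha^{\,n-1}R_{\alpha\alpha}\le\Tr(\La^n-P^n),\qquad n\ge1 .
\]
This proves the estimate on the diagonal. For the other entries we may assume $d_{\alpha'}\le d_\alpha$ and apply \eqref{cs}.
\end{proof}

\subsection{Products of large eigenvalues}
Fix $\tau\ge0$. Let $E$ be the closed span of the $e_\alpha$ with $d_\alpha>\tau$, and let $N=\dim E^\perp$. When $b=1$ and $\tau=0$, the product below is the normalized determinant studied in \cite{EW,GG,KK}.

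\begin{proposition}\label{product}
We have $\prod_{j\ge N}\sigma_j/\lambda_j\ge1$. Equality holds if and only if $E^\perp$ is spanned by eigenfunctions for $\sigma_0,\dots,\sigma_{N-1}$ and $B$ vanishes on $E$.
\end{proposition}

\begin{proof}
Let $\La_E$ be the compression of $\La$ to $E$, with eigenvalues $0<\tilde\sigma_N\le\tilde\sigma_{N+1}\le\cdots$. By the min-max principle, $\tilde\sigma_j\le\sigma_j$. On $E$ put $M=P^{-1/2}\La_EP^{-1/2}$ and $J=DP^{-1}$. Then $M-1$ is of trace class, and
\[
\det M=\prod_{j\ge N}\tilde\sigma_j/\lambda_j .
\]
Indeed, along the segment $A_\vartheta=P+\vartheta(\La_E-P)$ both sides start at $1$ and have logarithmic derivative $\Tr(A_\vartheta^{-1}(\La_E-P))$.

Lemma \ref{hodge} gives $\pm J\le M$, so $K=M^{-1/2}JM^{-1/2}$ is a self-adjoint contraction. Since $\det K^2=(\det M)^{-2}$, we have $\det M\ge1$. Equality holds exactly when $K^2=1$, that is, when
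\begin{equation}\label{equal}
\La_E=D\La_E^{-1}D .
\end{equation}
This proves the inequality and the sufficiency of the stated conditions.

If the product equals $1$, then \eqref{equal} holds and $\tilde\sigma_j=\sigma_j$ for all $j\ge N$. The operators $\La$ and $\La_{E^\perp}\oplus\La_E$ differ by a finite rank operator of trace zero, so the differences of their ordered eigenvalues sum to zero. Hence $\Tr\La_{E^\perp}=\sigma_0+\dots+\sigma_{N-1}$. By the equality case of Ky Fan's principle, $E^\perp$ is spanned by corresponding eigenfunctions. Then $E$ is $\La$-invariant, and \eqref{equal} says that $B$ vanishes on $E$.
\end{proof}

\subsection{Application to the inverse problem}
\begin{proof}[Proof of Theorem \ref{frustum}]
On $A$, the rotationally invariant eigenfunctions have eigenvalues $0$ and $(a_1+a_2)/l$. The modes $\pm k$, $k\ge1$, contribute the two roots of
\[
q_k(\sigma)=\sigma^2-(a_1+a_2)k\coth(kl)\,\sigma+a_1a_2k^2,
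\]
and both roots increase with $k$. If $l\ge(r_1+r_2)^2/(r_1r_2)$, then $l\ge4$. So $(a_1+a_2)/l$ lies to the left of the minimum of $q_1$, and
\[
q_1\Big(\frac{a_1+a_2}l\Big)\ge\frac{(a_1+a_2)^2}{l^2}\big(1-l(\coth l-1)\big)>0 .
\]
This justifies the sufficient condition in (ii).

Let $\Omega$ be an orientable flat surface isospectral to $A$. It has two boundary components, so by \cite[Theorem 1.3]{JW1} it suffices to show that $\gamma=0$. On $A$ the function $\nu_1$ is locally constant, so $B$ vanishes on $E$ for every $\tau$.

In case (ii), equality holds in Proposition \ref{product} for $A$ with $\tau=0$, and therefore for $\Omega$. The operator $B$ of $\Omega$ then vanishes on $E$ and on the constants. Its rank $2\gamma+1$ is thus at most $1$.

In case (i), rescale so that $a_1=a_2=1$. The roots of $q_k$ are $k\tanh(kl/2)$ and $k\coth(kl/2)$, so equality holds for every large integer $\tau$. Hence, on $\Omega$ and for large $k$, the four-dimensional space $V_k=\ker(P-k)$ is $\La$-invariant and $(\La^{-1}D)^2=1$ on it. Since $D$ has signature $(2,2)$ on $V_k$, the space $V_k\cap\ker(\La-D)$ has dimension two. The form of $D$ is positive on this space, so it projects isomorphically onto the span of $e_{(1,k)}$ and $e_{(2,k)}$.

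The elements of $\ker(\La-D)$ are the boundary values of holomorphic functions. Write $z_i=e^{\sqrt{-1}s}$ on $\Gamma_i$. We have found holomorphic functions $F_k$ on $\Omega$ with
\[
F_k=z_1^k+x_kz_1^{-k}\ \text{ on }\Gamma_1,\qquad F_k=y_kz_2^{-k}\ \text{ on }\Gamma_2 ,
\]
and $y_k\ne0$ by unique continuation. The component of $F_kF_{2k}$ in $V_k$ also lies in $\ker(\La-D)$. It equals $x_kz_1^k+x_{2k}z_1^{-k}$ on $\Gamma_1$ and vanishes on $\Gamma_2$, so $x_k=0$.

By the argument principle, $F_k$ has no zeros. The holomorphic function $F_{k+1}/F_k$ equals $z_1$ on $\Gamma_1$ and a multiple of $z_2^{-1}$ on $\Gamma_2$. By the argument principle again it is injective in the interior, and so $\gamma=0$.
\end{proof}

\section{Limits of DtN operators}\label{limits}

\subsection{Capping the boundary}
Let $\DD$ be a disjoint union of $b$ unit disks, and identify $\Gamma_i$ with the $i$-th unit circle by $z=e^{-\sqrt{-1}a_is}$. Conformal welding of $\Omega$ and $\DD$ produces a closed conformal surface $X$ and a smooth conformal embedding $\phi:\overline\DD\to X$ with $\Omega=X\setminus\phi(\DD)$. Conversely, such a pair and the lengths $r_i$ determine a flat surface $\Omega(X,\phi)$. Orientability plays no role in this subsection.

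Let $G_X(x,y)$ be the symmetric Green function of $X$, normalized to have the singularity $-\log\operatorname{dist}(x,y)$. We write $\equiv$ for equality modulo terms $\psi(x)+\psi(y)$. Up to such terms, $G_X$ depends only on the conformal structure. For a measure $\mu$ of total mass zero, the \emph{potential} $v=\int G_X(\cdot,y)\,d\mu(y)$ solves $-\Delta v=2\pi\mu$.

Let $\mathcal R$ be the set of real symmetric smoothing operators $R$ such that $\La=P+R$ is nonnegative and its null space consists of the constants. We give $\mathcal R$ the topology of $C^\infty(\Gamma\times\Gamma)$. By the resolvent identity, the operators
\[
2\pi\big((\La+P)^{-1}-(2P)^{-1}\big)\qquad\text{and}\qquad B=R-D(\La^{-1}-P^{-1})D
\]
are smoothing and depend continuously on $R\in\mathcal R$. Let $h_R\in C^\infty(\overline\DD\times\overline\DD)$ be the kernel of the first one, extended harmonically in each variable. Put $L(z,w)=-\log|z-w|$ if $z$ and $w$ lie in the same disk, and $L(z,w)=0$ otherwise.

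\begin{lemma}\label{green}
Let $R\in\mathcal R$. The DtN operator of $\Omega(X,\phi)$ equals $P+R$ if and only if
\begin{equation}\label{G}
G_X(\phi(z),\phi(w))\equiv L(z,w)+h_R(z,w).
\end{equation}
\end{lemma}

\begin{proof}
Let $\La$ be the DtN operator of $\Omega(X,\phi)$. Let $G_\DD$ and $\Pi_w$ be the Dirichlet Green function and the Poisson kernel of $\DD$. Take $\mu$ of mass zero in $\DD$, and let $u$ be the restriction of its potential to $\Gamma$. Matching normal derivatives gives $(\La+P)u=2\pi\int\Pi_w\,d\mu(w)$. Thus
\[
G_X(\phi(z),\phi(w))\equiv G_\DD(z,w)+2\pi\big((\La+P)^{-1}\Pi_w,\Pi_z\big).
\]
A Fourier expansion shows that $G_\DD+2\pi((2P)^{-1}\Pi_w,\Pi_z)=L$, so \eqref{G} holds for $R=\La-P$. Conversely, the class of $h_R$ modulo $\equiv$ determines the form of $(2P+R)^{-1}$ on functions of mean zero, and hence determines $R$.
\end{proof}

\subsection{Identification of the limit}
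Belishev and Korikov \cite{BK} proved that, in fixed topology, the conformal class depends continuously on $\La$. Korikov \cite{Ko} studied DtN operators close to that of a surface of lower genus. In our situation the limiting operator is not known in advance to come from a surface.

\begin{proposition}\label{limit}
Let $\Omega_k$ be oriented flat surfaces of genus $\gamma$ with boundary $\Gamma$, and suppose that $R_k\to R$ in $\mathcal R$. Then $P+R$ is the DtN operator of an oriented flat surface $\Omega$ of genus at most $\gamma$. If the genus of $\Omega$ equals $\gamma$, a subsequence of $\Omega_k$ converges to $\Omega$ in $C^\infty$.
\end{proposition}

\begin{proof}
Write $\Omega_k=\Omega(X_k,\phi_k)$ with $\phi_k$ holomorphic. Let $\Sigma\subset\DD$ consist of the points $0,\pm\frac12$ of every disk. Put $\DD^*=\DD\setminus\Sigma$, and give $Y_k=X_k\setminus\phi_k(\Sigma)$ its complete hyperbolic metric.

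We use the Deligne--Mumford compactness theorem in the following form; see \cite[Chapter IV]{Hu}. Along a subsequence there are a possibly disconnected hyperbolic surface $Y$ of finite area, unions $c_k\subset Y_k$ of disjoint simple closed geodesics, and diffeomorphisms $\Psi_k:Y\to Y_k\setminus c_k$ with these properties. The pulled back metrics converge in $C^\infty_{\rm loc}$. For each $\eps>0$, the preimages of the $\eps$-thick parts eventually lie in a fixed compact set. Let $\overline Y$ be obtained by filling in the punctures of $Y$. If $c_k=\emptyset$, the convergence takes place in moduli space, and the $\Psi_k$ may be chosen to extend to diffeomorphisms $\overline Y\to X_k$ under which the complex structures converge in $C^\infty$.

\emph{Step 1: convergence of the open disks.} By the Schwarz--Pick lemma, $\phi_k:\DD^*\to Y_k$ does not increase hyperbolic distances. In each disk fix a figure-eight curve around $0$ and $\frac12$. The images of its two loops are independent in $H_1(Y_k)$. They cannot lie in one collar or cusp, so the image of the curve meets the thick part.

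Consequently a subsequence of $\Psi_k^{-1}\phi_k$ converges in $C^\infty_{\rm loc}$ to a holomorphic map $\phi:\DD^*\to Y$. It is nonconstant on each disk because the loops are essential. By Hurwitz's theorem it is injective. It therefore extends to an injective holomorphic map $\phi:\DD\to\overline Y$.

\emph{Step 2: the Green function.} Let $\mu$ be a smooth measure of mass zero with compact support in $\DD^*$. By Lemma \ref{green}, the potential $v_k$ of $(\phi_k)_*\mu$ can be normalized so that
\begin{equation}\label{pot}
v_k\circ\phi_k=\int(L+h_{R_k})(\cdot,w)\,d\mu(w).
\end{equation}
The right side converges in $C^\infty(\overline\DD)$. In particular, the energies $\int_{X_k}|dv_k|^2=2\pi\int v_k\circ\phi_k\,d\mu$ are bounded.

On each component of $Y$ that meets $\phi(\DD)$, a subsequence of $v_k\circ\Psi_k$ thus converges weakly in $H^1_{\rm loc}$ to a solution of $-\Delta v=2\pi\phi_*\mu$ with finite energy. Such a solution extends harmonically over the punctures, so $\phi_*\mu$ has mass zero on each component. As $\mu$ is arbitrary, $\phi(\DD)$ lies in a single component $X$ of $\overline Y$. Passing to the limit in \eqref{pot}, we see that \eqref{G} holds on $\DD\times\DD$.

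\emph{Step 3: the genus.} Clearly $X$ has genus at most $\gamma$. A punctured disk contains no closed geodesic, so for large $k$ all punctures of $Y_k$ belong to the component of $Y_k\setminus c_k$ that corresponds to $X$. If this component has genus $\gamma$, its complement in $X_k$ is a union of disks, and these contain no punctures. Closed geodesics are not contractible, so in that case $c_k=\emptyset$.

\emph{Step 4: regularity at the boundary.} Fixing $w$ in \eqref{G} and using the injectivity of $\phi$, we see that the function $\psi$ implicit in $\equiv$ is bounded. Hence $L(z,w)+\log\operatorname{dist}(\phi(z),\phi(w))$ is bounded, where the distance refers to a smooth conformal metric on $X$. It follows that $\phi$ extends to a bi-Lipschitz embedding of $\overline\DD$.

Choose a small disk $O\Subset\DD^*\cap\{|z|<\frac12\}$, and let $K=X\setminus\phi(\{|z|<\frac34\})$. The potentials of smooth measures of mass zero in $\phi(O)$ separate the points of $K$. Otherwise some $G_X(x,\cdot)-G_X(x',\cdot)$ would be constant on $\phi(O)$, although it is harmonic away from its two poles. The same argument, applied to a directional derivative of $G_X$ in $x$, shows that their differentials span every cotangent space over $K$.

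Finitely many of these potentials therefore define a map $V:X\to\mathbb R^n$ that embeds a neighborhood of $K$. By \eqref{G}, $V\circ\phi$ is smooth on $\overline\DD$, and hence so is $\phi$. Thus $\phi$ is a smooth embedding. By Lemma \ref{green}, $\Omega=\Omega(X,\phi)$ has DtN operator $P+R$.

\emph{Step 5: smooth convergence.} Suppose that $X$ has genus $\gamma$. By Step 3 we may identify $X_k$ with $X$ so that the complex structures converge smoothly. Form $V_k$ from the potentials on $X_k$ of the same measures in $O$. Then $V_k\to V$ in $C^\infty(X)$ by elliptic regularity, and $V_k\circ\phi_k\to V\circ\phi$ in $C^\infty(\overline\DD)$ by \eqref{pot}.

For large $k$, injectivity gives $\phi_k(\{|z|\ge\frac78\})\subset K$. The inverse function theorem now shows that $\phi_k\to\phi$ in $C^\infty(\overline\DD)$. Hence the maps $\phi_k\circ\phi^{-1}$ extend to diffeomorphisms of $X$ tending to the identity. These carry $\Omega$ to $\Omega_k$ and preserve the boundary length element, and the pulled back conformal structures converge smoothly. The conformal factor of the flat metric solves a linear Dirichlet problem determined by these data, so the flat metrics converge in $C^\infty$.
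\end{proof}

\section{The $C^\infty$-compactness theorems}\label{compact}

\subsection{Orientable surfaces}
\begin{proof}[Proof of Theorem \ref{least}]
By Proposition \ref{smoothing}, every isospectral sequence has a subsequence along which $R_k\to R$. The operator $P+R$ has the same spectrum, so $R\in\mathcal R$. The surface given by Proposition \ref{limit} is then isospectral to the $\Omega_k$. If their genus is least, it cannot drop, and a subsequence converges smoothly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{area}]
The area is obviously bounded on a compact family. Conversely, let $\Omega_k$ be isospectral with areas at most $A$. As above we may assume that $R_k\to R$ in $\mathcal R$, and then $B_k\to B$ in $C^\infty(\Gamma\times\Gamma)$.

In Euclidean coordinates the coefficients of a form $\omega\in\mathcal H$ are harmonic, so $|\omega|^2$ is subharmonic. By the maximum principle and Lemma \ref{hodge},
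\[
2\gamma_k+b-1=\int_{\Omega_k}\sum_j|\omega_j|^2\le A\max_{x\in\Gamma}B_k(x,x).
\]
The genera are therefore bounded, and we may assume that they all equal $\gamma$.

Choose the orthonormal basis $\omega_j$ on $\Omega_k$ so that the $\nu_j$ are orthogonal in $L^2(\Gamma)$. The nonzero eigenvalues of $B_k$ are then the numbers $\|\nu_j\|_{L^2}^2$. The maximum principle gives
\[
1=\int_{\Omega_k}|\omega_j|^2\le A\max_\Gamma\nu_j^2\le CA\,\|\nu_j\|_{L^2}\|\nu_j\|_{H^1}.
\]
The sum $\sum_j\|\nu_j\|_{H^1}^2$ is the integral of $(1+\partial_x\partial_y)B_k$ over the diagonal, and so it is bounded. Hence the nonzero eigenvalues of $B_k$ stay away from zero, and $B$ has rank $2\gamma+b-1$. By Lemma \ref{hodge}, the limit surface in Proposition \ref{limit} has genus $\gamma$. A subsequence therefore converges smoothly.
\end{proof}

\subsection{Proof of Theorem \ref{main}: sufficiency}
For spheres with holes, compactness follows at once from Theorem \ref{least}.

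For the one-holed torus, apply Proposition \ref{product} with $b=1$ and $\tau=0$. Equality holds if and only if $B=0$, that is, $\gamma=0$. So a one-holed torus is never isospectral to a simply connected surface, and Theorem \ref{least} applies again.

It remains to treat the M\"obius band. Each flat M\"obius band is conformal to the quotient of some cylinder $(\mathbb R/2\pi\mathbb Z)\times[-l,l]$ by $(\theta,y)\mapsto(\theta+\pi,-y)$. Its DtN operator is $\La=a\La_l$, where $a(\theta)>0$ and $\int a^{-1}d\theta=r_1$. Here $\La_l=|D_\theta|+S$ is the Fourier multiplier
\[
|k|\,\frac{1-(-q)^{|k|}}{1+(-q)^{|k|}},\qquad q=e^{-2l}.
\]
The quantity $\det'\La/r_1$ is conformally invariant (\cite{GG}, \cite[Proposition 2.3]{JW1}). By Gauss's product formula it equals $(\sum_{n\in\mathbb Z}q^{n^2})^2$. The spectrum therefore determines $l$, as observed in \cite[Remark 3.6]{JW1}. It suffices to bound $\log a$ in all Sobolev norms.

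The operator $a|D_\theta|$ is the DtN operator of a disk. We use two known facts about it, namely Kogan's formula (see \cite[Section 5]{JW1}) and the inequality of \cite[Theorem 1.1]{JS2}, in which $c_n>0$:
\begin{gather}
\Tr(a|D_\theta|-P)=\frac1{12\pi}\int\Big(\frac{a'^2}a-a\Big)d\theta+\frac\pi{3r_1},\label{kogan}\\
\zeta_{a|D_\theta|}(-2n)\ge c_n\sum_{k>n}k^{2n+1}|\widehat{a^n}(k)|^2 .\label{js}
\end{gather}
The left side of \eqref{kogan} is nonnegative by the proof of Proposition \ref{smoothing}. The identity $\sum_{k\ge1}\frac{kx^k}{1+x^k}=\sum_{k\text{ odd}}\frac{kx^k}{1-x^k}$ at $x=-q$ gives
\[
\Tr S=4\sum_{k\text{ odd}}\frac{kq^k}{1+q^k}>0 .
\]
Now
\[
\Tr(\La-P)=\Tr(a|D_\theta|-P)+\frac{\Tr S}{2\pi}\int a\,d\theta ,
\]
so the spectrum bounds $\int a$, and then also $\int a'^2/a$. The oscillation of $\log a$ is at most $(r_1\int a'^2/a)^{1/2}$, and $a$ takes the value $2\pi/r_1$. Hence $\log a$ is bounded in $H^1$.

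Suppose that $a$ is bounded in $H^{\max(1,n-1/2)}$ for some $n\ge1$. The difference $\zeta_\La(-2n)-\zeta_{a|D_\theta|}(-2n)$ is a sum of $2n$ terms
\[
\Tr(S\,aA_1aA_2\cdots A_{2n-1}a),\qquad A_j\in\{|D_\theta|,\La_l\}.
\]
Multiplication by $a$ is uniformly bounded on $H^r$ for $|r|\le n-\frac12$. So the operator following $S$ is uniformly bounded from $H^{n-1/2}$ to $H^{1/2-n}$. Since $S$ is a fixed smoothing operator, these traces are bounded. By \eqref{js}, $a^n$ is bounded in $H^{n+1/2}$, and so are $a$ and $\log a$. Induction on $n$ completes the proof. \qed

\section{Noncompact Steklov isospectral families}\label{noncompact}

Suppose that $\Omega$ is not one of the surfaces listed in Theorem \ref{main}. Capping its boundary gives a connected sum $X_0\#W$, where $W$ is not a sphere and one of the following holds:
\begin{enumerate}
\item[(I)] $b\ge2$ and $X_0$ is the sphere;
\item[(II)] $b=1$ and $X_0$ is the torus or the projective plane.
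\end{enumerate}
We pinch off $W$, which is the type of degeneration used in \cite{We}, and show that the holes can be adjusted so that the spectrum does not move.

\subsection{The surfaces}
Take $X_0$ to be the Riemann sphere, the square torus of area $\pi$, or the quotient of the sphere by $x\mapsto-1/\bar x$. Let $U$ be the disk $\{|x|<b+1\}$ in case (I), and a small disk about $x=0$ in case (II). On $U\times U$,
\[
G_{X_0}\equiv\begin{cases}-\log|x-y|&\text{in case (I)},\\
-\log|x-y|-\Re(x\bar y)+\mathcal E(x,y)&\text{in case (II)},\end{cases}
\]
where $\mathcal E$ is harmonic in each variable and vanishes to fourth order at the origin. For the torus this follows from the fourfold symmetry. For the projective plane it follows from $G_{X_0}\equiv-\log|x-y|-\log|1+x\bar y|$.

Choose a coordinate disk $\{|\zeta|\le1\}$ in $X_0$ disjoint from $\overline U$. Form $X_\delta$ by removing $\{|\zeta|<\delta\}$ and gluing in a fixed conformal copy of $W$ with a disk removed. On $U\times U$ we have
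\begin{equation}\label{delta}
G_{X_\delta}\equiv G_{X_0}+\mathcal E_\delta,\qquad \mathcal E_\delta=O(\delta),
\end{equation}
with $\mathcal E_\delta$ harmonic in each variable. To see this, take the potential on $X_0$ of two opposite unit charges at $y\in U$ and $0$. Cut it off to its value at $\zeta=0$ across the annulus $\{2\delta<|\zeta|<3\delta\}$, and regard it as a function on $X_\delta$. The error in its Laplacian has mass zero, has size $O(\delta^{-1})$, and is supported in that annulus. By the Poincar\'e inequality on the annulus, the correction has Dirichlet energy $O(\delta^2)$. The correction is harmonic near $\overline U$, and \eqref{delta} follows.

The shape of each hole will be described by a series $p(z)=\sum_{j\ge1}p_jz^j$ with $p_j=O(\eps j^{-3})$, where $\eps$ is small. Put $f=ze^p$ in case (I) and $f=z(1+p)$ in case (II). Define the Grunsky coefficients of $f$ by
\[
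\log\frac{f(z)-f(w)}{z-w}=\sum_{m,n\ge0}c_{mn}z^mw^n .
\]
Power series in one or two variables whose coefficients of total degree $j$ are $O((1+j)^{-3})$ form a Banach algebra. Hence $f$ is univalent in the unit disk, and $c_{mn}=O(\eps(1+m+n)^{-3})$. Expanding the logarithm to second order gives
\[
c_{kk}=p_{2k}-\sum_{j=1}^{2k-1}q_{kj}\,p_jp_{2k-j}+O(\eps^3k^{-3}),
\]
where $2q_{kj}=\min(j,2k-j)$ in case (I) and $2q_{kj}=\min(j,2k-j)+1$ in case (II).

Write $p_j=\eta_jZ_j$ with $|Z_j|\le2$, where
\[
\eta_j=\eps j^{-3}\quad(j\text{ odd}),\qquad \eta_{2k}=\sum_{j\text{ odd}}q_{kj}\,\eta_j\eta_{2k-j}\asymp\eps^2k^{-3}.
\]
We also set $p_0=\eta_0=Z_0=1$. Then
\begin{equation}\label{ckk}
c_{kk}=\eta_{2k}\big(Z_{2k}-M_k+O(\eps)\big),
\end{equation}
where $M_k$ is a convex combination of the products $Z_jZ_{2k-j}$ with $j$ odd.

Choose such a function $f_i$, with parameters $Z_{i,j}$, for each $1\le i\le b$. Let $\rho=(\rho_1,\dots,\rho_b)$ vary in a small neighborhood of a point $\rho^0\in\mathbb R_+^b$. For small $t>0$, define $\phi$ on the $i$-th disk by
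\[
\phi(z)=\begin{cases}i+t^{-1}e^{-1/(t\rho_i)}f_i(tz)&\text{in case (I)},\\ \sqrt{t\rho_1}\,f_1(tz)&\text{in case (II)},\end{cases}
\]
so that in case (I) the holes are centered at $1,\dots,b$. The surfaces we consider are $\Omega(X_\delta,\phi)$ with $0<\delta\le t^2$. They are all diffeomorphic to $\Omega$.

It remains to choose $\rho^0$ and the boundary lengths. Put
\[
Q_{ij}=\rho_i\delta_{ij}-\frac{\rho_i\rho_j}{\rho_1+\dots+\rho_b},
\]
and let $\mu_1(\rho),\dots,\mu_{b-1}(\rho)$ be the nonzero eigenvalues of $(\sqrt{a_ia_j}\,Q_{ij})$. In case (II) we have $Q=0$, and we take $a_1=\rho^0_1=1$.

In case (I), take the $a_i$ to be rational multiples of square roots of distinct primes, with $a_b$ small. Take $\rho_i^0=1$ for $i<b$, and keep $\rho_b=\rho_b^0$ fixed and large. The matrix above is then $C^1$-close to $\operatorname{diag}(a_1\rho_1,\dots,a_{b-1}\rho_{b-1},0)$. Hence $(\rho_1,\dots,\rho_{b-1})\mapsto(\mu_1,\dots,\mu_{b-1})$ is a local diffeomorphism at $\rho^0$.

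In both cases every positive eigenvalue of $P$ is exactly double. Since quadratic irrationals are badly approximable, there is $c>0$ such that, for $\alpha=(i,m)$ and $\alpha'=(i',m')$,
\begin{equation}\label{dioph}
|d_\alpha-d_{\alpha'}|\ge\frac{3c}{1+\min(|m|,|m'|)}\qquad\text{whenever }d_\alpha\ne d_{\alpha'}.
\end{equation}

\subsection{Uniform asymptotics of the eigenvalues}
Put $\kappa_i=Q_{ii}$ and $k'=k$ in case (I). Put $\kappa_1=2\rho_1$ and $k'=k-1$ in case (II). All error terms below are uniform in $k$, $\delta$, $\rho$ and the $Z_{i,j}$. They are also uniform in $\eps$ unless marked otherwise.

\begin{proposition}\label{asym}
For small $t$, the Steklov spectrum of $\Omega(X_\delta,\phi)$ consists of $0$, the eigenvalues $\sigma_j=t(\mu_j(\rho)+O(t))$ for $1\le j<b$, and one pair $\sigma^-_{i,k}\le\sigma^+_{i,k}$ for each $1\le i\le b$ and $k\ge1$. These pairs satisfy
\begin{align*}
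\tfrac12(\sigma^+_{i,k}+\sigma^-_{i,k})-a_ik&=a_ik^2t^{2k+1}\eta_{k'}^2\big(\kappa_i|Z_{i,k'}|^2+O_\eps(t)\big),\\
\tfrac12(\sigma^+_{i,k}-\sigma^-_{i,k})&=2a_ik^2t^{2k}\eta_{2k}\big(|Z_{i,2k}-M_{i,k}|+O(\eps)+O_\eps(t)\big).
\end{align*}
\end{proposition}

\begin{proof}
\emph{Step 1: the matrix of $R$.} We first compute as if all $a_i$ were equal to $1$. The true entries $R_{\alpha\alpha'}$ are then obtained on multiplying by $\sqrt{a_ia_{i'}}$. The orientation of $\Gamma$ is irrelevant here, and we let $e_{(i,m)}$ correspond to $z^m$. Put $w_\alpha=t^{|m|}(1+|m|)^{-3}$.

Regard $(\La+P)^{-1}$ as a map from functions of mean zero to functions modulo constants. By Lemma \ref{green}, its entry at $(\alpha,\alpha')$ is the coefficient of $z^mw^{-m'}$ in the Fourier series of $G_{X_\delta}(\phi(z),\phi(w))$ on $\Gamma_i\times\Gamma_{i'}$. This matrix equals $S_0+H$. Here $S_0$ is diagonal, with entries $1/(2|m|)$ for $m\ne0$ and $1/(t\rho_i)$ for $m=0$; the latter entry is immaterial when $b=1$. The matrix $H$ is the sum of the Fourier coefficients of the following terms:
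\begin{itemize}
\item $-\Re\sum c_{mn}t^{m+n}z^mw^n$ on $\Gamma_i\times\Gamma_i$, where the $c_{mn}$ are those of $f_i$;
\item in case (I), the constant $-\log|i-i'|$ on $\Gamma_i\times\Gamma_{i'}$ for $i\ne i'$;
\item in case (II), $-t\rho_1\Re\big(f_1(tz)\overline{f_1(tw)}\big)$;
\item a remainder with coefficients $O(t^2w_\alpha w_{\alpha'})$.
\end{itemize}
To check the last bound, note that the remainder comes from functions harmonic in each variable. It is therefore a series of products of a power of $f_i(tz)$, or its conjugate, with a power of $f_{i'}(tw)$, or its conjugate. We sum this series using the algebra property in each variable. The contribution of $\mathcal E$ is $O(t^2)$ because $\mathcal E$ vanishes to fourth order. That of $\mathcal E_\delta$ is $O(\delta)$, and that of two distinct holes is exponentially small.

In particular, $H$ is Hermitian and $H_{\alpha\alpha'}=O(w_\alpha t^{|m'|})$. The inverse of $S_0$ between the spaces above is $T=2P+tQ$, where $Q$ acts on the modes $m=0$. A Neumann series now gives
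\[
R=tQ-TKT,\qquad K=H-HTH+HTHTH-\cdots .
\]
An intermediate summation in this series costs a factor $O(t)$ over the zero modes and $O(t^2)$ over the other modes. Hence
\[
K_{\alpha\alpha'}=(H-tHQH)_{\alpha\alpha'}+O(t^2w_\alpha w_{\alpha'}).
\]

Let $\alpha=(i,k)$ and $\bar\alpha=(i,-k)$ with $k\ge1$. The Grunsky term does not contribute to $H_{\alpha\alpha}$. In case (I) we have $c_{k0}=p_k$, so $H_{\alpha,(j,0)}=-\frac12\delta_{ij}t^kp_k+O(t^2w_\alpha)$. Restoring the factors $a_i$, we find in both cases
\begin{equation}\label{entries}
\begin{aligned}
R_{\alpha\alpha}=R_{\bar\alpha\bar\alpha}&=a_ik^2t^{2k+1}\big(\kappa_i|p_{k'}|^2+O(tk^{-6})\big),\\
|R_{\alpha\bar\alpha}|&=2a_ik^2t^{2k}\big(|c_{kk}|+O(tk^{-3})\big).
\end{aligned}
\end{equation}
The block of $R$ on the zero modes is $t(\sqrt{a_ia_j}\,Q_{ij})+O(t^2)$. Since $K_{\alpha\alpha'}=O(w_\alpha t^{|m'|})$, we also have
\begin{gather}
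\sum_{\alpha,\alpha'}(1+|m|)(1+|m'|)\,|R_{\alpha\alpha'}|^2=O(t^2),\label{all}\\
\sum_{\alpha'}(1+|m'|)\,|R_{\alpha\alpha'}|^2=O(k^{-4}t^{2k+2})\qquad(|m|=k\ge1).\label{row}
\end{gather}

\emph{Step 2: reduction to the diagonal blocks.} Let $I_\alpha$ be the closed interval of radius $c/(1+|m|)$ about $d_\alpha$. By \eqref{dioph}, intervals with different centers are disjoint. If $\sigma$ is not interior to $I_{\alpha'}$, then $|\sigma-d_{\alpha'}|^{-1}\le(1+|m'|)/c$.

Suppose that $\sigma$ is interior to none of the intervals. By \eqref{all}, the operator $|P-\sigma|^{-1/2}R\,|P-\sigma|^{-1/2}$ has norm $O(t)$. So $P+\vartheta R-\sigma$ is invertible for $0\le\vartheta\le1$. It follows that the intervals contain the whole spectrum of $\La$, and that each contains as many eigenvalues of $\La$ as of $P$.

Now fix $\alpha$, let $V=\ker(P-d_\alpha)$, and let $R_V$ be the compression of $R$ to $V$. For $\sigma\in I_\alpha$, the same estimate shows that the compression of $\La-\sigma$ to $V^\perp$ is invertible. Its inverse has the form $|P-\sigma|^{-1/2}\,O(1)\,|P-\sigma|^{-1/2}$, and its negative index is constant on $I_\alpha$. By \eqref{row}, the Schur complement on $V$ equals
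\[
d_\alpha+R_V-\sigma+O(k^{-4}t^{2k+2}).
\]
When $d_\alpha=0$, the error is $O(t^2)$ by \eqref{all}.

The negative index of $\La-\sigma$ is the sum of those of the compression and of the Schur complement. Hence the ordered eigenvalues of $\La$ in $I_\alpha$ agree with those of $d_\alpha+R_V$ up to these errors. For $k\ge1$, the eigenvalues of $R_V$ are $R_{\alpha\alpha}\pm|R_{\alpha\bar\alpha}|$. The proposition now follows from \eqref{entries} and \eqref{ckk}.
\end{proof}

\subsection{Proof of Theorem \ref{main}: necessity}
Arrange in a single sequence $\xi$ the numbers
\[
\frac{\mu_j(\rho)}{\mu_j(\rho^0)},\qquad \frac{\kappa_i(\rho)}{\kappa_i(\rho^0)}\,|Z_{i,k'}|^2,\qquad |Z_{i,2k}-M_{i,k}|,
\]
where $1\le j<b$, $1\le i\le b$ and $k\ge1$. Let $\mathcal Q=[1-\beta,1+\beta]^{\mathbb N}$ with the product topology, where $\beta>0$ is small and independent of $\eps$ and $t$.

Every $\xi\in\mathcal Q$ determines the parameters, as follows. First, $\rho$ is recovered from the $\mu_j$ in case (I), and from the entry with $k'=0$ in case (II). The moduli $|Z_{i,j}|$ are then known, and we take $Z_{i,j}>0$ for odd $j$. This determines the numbers $M_{i,k}$, which are real and close to $1$. Finally, $Z_{i,2k}$ is the point of the upper half-plane at the prescribed distances from $0$ and $M_{i,k}$. It exists because it is the third vertex of a nearly equilateral triangle. Each parameter is a continuous function of finitely many entries of $\xi$.

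Consider the corresponding surface $\Omega(X_\delta,\phi)$. Let $F_\delta(\xi)$ be the sequence of the numbers
\[
\frac{\sigma_j}{t\mu_j(\rho^0)},\qquad
\frac{\sigma^+_{i,k}+\sigma^-_{i,k}-2a_ik}{2a_ik^2t^{2k+1}\eta_{k'}^2\,\kappa_i(\rho^0)},\qquad
\frac{\sigma^+_{i,k}-\sigma^-_{i,k}}{4a_ik^2t^{2k}\eta_{2k}},
\]
arranged in the same order. By Proposition \ref{asym}, every entry of $F_\delta(\xi)-\xi$ is $O(\eps)+O_\eps(t)$. Fix first $\eps$ and then $t$ so that all these entries have absolute value at most $\beta$, for all $\xi\in\mathcal Q$ and $0<\delta\le t^2$.

The map $F_\delta$ is continuous in the product topology. Indeed, since $t<1$, entrywise convergence of $\xi$ implies convergence of $\phi$ in $C^\infty(\overline\DD)$, and hence convergence of each eigenvalue. Writing $\mathbf 1=(1,1,\dots)$, we obtain a continuous map
\[
\xi\longmapsto\mathbf 1+\xi-F_\delta(\xi)
\]
of the compact convex set $\mathcal Q$ into itself. By the Schauder--Tychonoff theorem it has a fixed point $\xi_\delta$, and $F_\delta(\xi_\delta)=\mathbf 1$. This equation prescribes every eigenvalue, independently of $\delta$. The resulting flat surfaces $\Omega_\delta$, $0<\delta\le t^2$, are therefore mutually isospectral.

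The surface $\Omega_\delta$ contains the annulus $\{\delta<|\zeta|<1\}$, whose modulus tends to infinity as $\delta\to0$. Its core curve is not contractible, since neither side of it is a disk. In a compact family, areas are bounded above and lengths of noncontractible loops are bounded below. The length--area inequality then bounds the moduli of all such annuli. Hence the family $\{\Omega_\delta\}$ is not compact. \qed

\end{document}
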